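\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\curves}{\mathcal{L}}
\newcommand{\pts}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Two-rich points and orders of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Guth--Zahl bound for two-rich points of low degree curves in $\RR^4$, and of the structure theorem behind it. The proof uses no polynomial partitioning, no ruled surface theory, and no earlier incidence bound. Both results follow from a decomposition theorem for arrangements of curves that holds in $\RR^d$ and $\CC^d$ for every $d$.
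\end{abstract}

\section{Introduction}

We will give a simpler proof of a theorem of Guth and Zahl \cite{GZ4} about intersections of algebraic curves in $\RR^4$. The argument is algebraic, and it is the same in every dimension.

\begin{defn}[Two-rich points]
For a finite set $\curves$ of curves, $\pts_2(\curves)$ is the set of points lying on two or more members of $\curves$. For a variety $V$, we write $\curves_V$ for the set of members of $\curves$ contained in $V$.
\end{defn}

Guth and Katz \cite{GK} showed that $n$ lines in $\RR^3$ have $O(n^{3/2})$ two-rich points, unless more than $n^{1/2}$ of them lie on a plane or quadric. Guth and Zahl found the following analogue in four dimensions.

\begin{thm}[{\cite[Theorem 1.3]{GZ4}}]\label{boundThm}
Given $D$ and $\eps>0$, one can find $E$ with this property. Let $\curves$ consist of $n$ irreducible curves in $\RR^4$ of degree at most $D$. If $|\curves_M|\leq n^{2/3+\eps}$ for every hypersurface $M$ of degree at most $E$, and $|\curves_S|\leq n^{1/3+2\eps}$ for every two-dimensional surface $S$ of degree at most $100D^2$, then $|\pts_2(\curves)|=O_{D,\eps}(n^{4/3+3\eps})$.
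\end{thm}

They derived it from a structure theorem that applies to every arrangement.

\begin{thm}[{\cite[Theorem 1.7]{GZ4}}]\label{structureThm}
Given $D$ and $\eps>0$, one can find $C$ and $E$ with this property. For any set $\curves$ of $n$ irreducible curves in $\RR^4$ of degree at most $D$, there are families $\mathcal M$ and $\mathcal S$ of irreducible real varieties such that
\begin{itemize}
\item $|\mathcal M|\leq n^{1/3-\eps}$, and each $M\in\mathcal M$ has $\dim M\leq 3$, $\deg M\leq E$ and $|\curves_M|\geq n^{2/3+\eps}$;
\item $|\mathcal S|\leq n^{2/3-2\eps}$, and each $S\in\mathcal S$ has $\dim S\leq 2$, $\deg S\leq 100D^2$ and $|\curves_S|\geq n^{1/3+2\eps}$;
\item at most $Cn^{4/3+3\eps}$ points of $\pts_2(\curves)$ lie outside $\bigcup_{V\in\mathcal M\cup\mathcal S}\pts_2(\curves_V)$.
\end{itemize}
\end{thm}

We will prove both theorems with $16D^2$ in place of $100D^2$, and with $E=64D^3$, which does not depend on $\eps$.

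\subsection{Previous work}

The proof in \cite{GZ4} runs two inductions based on polynomial partitioning, one in dimension three and one in dimension four. Closing the second requires exchanging hypersurfaces for surfaces and back, and this calls for a separate bound on the curves shared by a family of surfaces. That bound and the constant $100D^2$ both rest on \cite{GZ3}, which uses Chow varieties and generalized flecnode polynomials to study curves and doubly ruled surfaces in three dimensions. We know of no other proof of Theorem \ref{boundThm} or Theorem \ref{structureThm}.

The closest later work is by Walsh \cite{W}, who bounded two-rich points in any dimension and over any field in terms of the ratios $|\curves_V|/\deg V$. Tidor, Yu and Zakharov \cite{TYZ} simplified his method at a polylogarithmic cost and extended it to other incidence problems for flats. In these bounds $V$ ranges over varieties of arbitrarily large degree, whereas Theorems \ref{boundThm} and \ref{structureThm} allow only varieties of bounded degree.

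\subsection{Outline of the proof}

It is convenient to prove a stronger statement, in which every curve is assigned to a single variety.

\begin{thm}\label{partitionThm}
Let $\FF$ be $\RR$ or $\CC$, and let $d\geq2$, $D\geq 1$ and $\eps>0$. Let $\curves$ be a set of $n$ irreducible curves in $\FF^d$ of degree at most $D$, and let $A\geq1$. Then there is a partition $\curves=\curves_1\sqcup\dots\sqcup\curves_r$ with
\begin{equation}\label{lostPoints}
\Big|\pts_2(\curves)\setminus\bigcup_i\pts_2(\curves_i)\Big|=O_{d,D,\eps}(An^{1+\eps}),
\end{equation}
such that the curves of each $\curves_i$ lie in an irreducible variety $V_i\subset\FF^d$ satisfying
\begin{equation}\label{degreeAndSize}
\deg V_i\leq (dD)^{\dim V_i},\qquad |\curves_i|\geq A^{\dim V_i-1}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorems \ref{boundThm} and \ref{structureThm} using Theorem \ref{partitionThm}]
Take $d=4$ and $A=2n^{1/3+2\eps}$. No $V_i$ has dimension four, since $A^3>n$. If $\dim V_i=1$, then $\curves_i$ is a single curve and has no two-rich points. Let $\mathcal M$ and $\mathcal S$ consist of the $V_i$ of dimension three and two. Their degrees are at most $64D^3$ and $16D^2$, and they contain at least $A^2$ and $A$ curves, respectively. The parts are disjoint, so $|\mathcal M|\leq n/A^2$ and $|\mathcal S|\leq n/A$. This gives Theorem \ref{structureThm}. Under the hypotheses of Theorem \ref{boundThm} with $E=64D^3$, both families are empty, and that theorem follows too.
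\end{proof}

To prove Theorem \ref{partitionThm}, we cut $\curves$ in two whenever the two sides share few points, and repeat. The final parts are expanders. We must show that each of them lies in a variety satisfying \eqref{degreeAndSize}.

The polynomials vanishing on an expander define a manifold $X$ of some dimension $m$, possibly of very large degree. The main lemma says that if a polynomial of degree $t$ vanishes on $X$ to order $Dt+j$ at a typical point of one of the curves, then it vanishes to order $j$ along that whole curve. By expansion, vanishing to order $O(t)$ at a single point spreads to all of the curves in a bounded number of steps. Thus $O(t^m)$ linear conditions force a polynomial of degree $t$ to vanish on the expander. This places the expander in an $m$-dimensional variety of bounded degree.

Several ingredients are borrowed. Bounding the degree of a variety by carrying multiplicity along chains of curves comes from the work of Nadel \cite{N}, Campana \cite{C}, and Koll\'ar, Miyaoka and Mori \cite{KMM} on Fano manifolds. Lemma \ref{spreadLem} adapts the differentiation lemma of Ein, K\"uchle and Lazarsfeld \cite[Proposition 2.3]{EKL}. Those arguments need curves that move in a covering family, and our contribution is a version for a finite set of curves. To get it we discard the zeros of a polynomial in the jets of $X$, as is done with flecnode polynomials in \cite{GK,GZ3}. The manifold $X$ is an elementary substitute for the approximate complete intersections of Walsh and of \cite{TYZ}, and splitting a set of curves by a polynomial, as in Lemma \ref{contagionLem}, is central to \cite{W}. Repeated cutting into expanders is standard; see for example \cite{KVV}. The proof of Proposition \ref{dimensionProp}(i) is the derivative argument from the joints problem \cite{KSS,Q}. Wronskians are also used to control exceptional incidences in \cite{PSTX}.

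\section{Notation and background}

\subsection{Notation}

We work over $\CC$ until Section \ref{realSec}. A \emph{curve} is an irreducible algebraic curve in $\CC^d$ of degree at most $D$. The space of polynomials on $\CC^d$ of degree at most $t$ is $\Poly_t$, and $Z(f)$ is the zero set of $f$. Subscripts on $O(\cdot)$ list the parameters on which the implied constant may depend.

When a set of curves has been fixed, $I$ is the ideal of polynomials vanishing on all of them, and $I_t=I\cap\Poly_t$.

\subsection{Complex algebraic geometry}

We use B\'ezout's theorem in the following form \cite[Theorem I.7.7]{Hart}. If $V$ is irreducible and $f$ does not vanish identically on $V$, then the components of $V\cap Z(f)$ have dimension $\dim V-1$, and their degrees sum to at most $\deg V\deg f$. When $V$ is a curve, this product also bounds the order of vanishing of $f|_V$ at any smooth point.

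\begin{lemma}[Projections]\label{projectionLem}
Let $V\subset\CC^d$ be irreducible, of dimension $m$ and degree $e$.
\begin{enumerate}[(a)]
\item $V$ is cut out by polynomials of degree at most $e$.
\item Any $m+1$ linear forms satisfy a non-zero polynomial relation of degree at most $e$ on $V$. For generic forms, the relations are the multiples of one polynomial of degree exactly $e$.
\item For integers $t\geq e$, the restriction of $\Poly_t$ to $V$ has dimension at least $e(t-e)^m/m!$.
\item Some polynomial of degree at most $de$ vanishes at all singular points of $V$, but not on all of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are the standard facts obtained by projecting $V$ to $\CC^{m+1}$; see \cite[Lecture 18]{Harris}. By (b), the dimension in (c) is at least
\[
\binom{t+m+1}{m+1}-\binom{t-e+m+1}{m+1}=\sum_{i=0}^{e-1}\binom{t-i+m}{m}\geq \frac{e(t-e)^m}{m!}.
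\]
For (d), take generic linear coordinates, and for $j>m$ let $Q_j$ be the minimal relation among $x_1,\dots,x_m,x_j$. By minimality, $\prod_{j>m}\partial Q_j/\partial x_j$ does not vanish identically on $V$. Wherever it is non-zero, $V$ is smooth by the Jacobian criterion.
\end{proof}

\subsection{Lifting tangent vectors}

The generic smoothness theorem \cite[Lemma III.10.5]{Hart} says that a dominant morphism $Y\to Z$ of irreducible complex varieties is surjective on tangent spaces at all points outside a proper subvariety of $Y$. We need a form that applies at every point of $Y$.

\begin{lemma}\label{liftLem}
For every algebraic set $Y\subset\CC^a\times\CC^b$ there is a finite set $\QQ$ of polynomials on $\CC^a$ with the following property. Let $(z,y)\in Y$, and let $\dot z\in\CC^a$ satisfy
\[
\dot z\cdot\nabla Q(z)=0\quad\text{for every $Q\in\QQ$ with $Q(z)=0$.}
\]
Then there is $\dot y\in\CC^b$ such that $(\dot z,\dot y)\cdot\nabla H(z,y)=0$ for every polynomial $H$ vanishing on $Y$.
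\end{lemma}

\begin{proof}
The conclusion says that $(\dot z,\dot y)$ lies in the Zariski tangent space of $Y$. A vector tangent to a subvariety is tangent to $Y$. So, by taking the union of the sets $\QQ$ for the components, we may assume that $Y$ is irreducible. We induct on $\dim Y$, the empty set being trivial.

Let $Z$ be the closure of the projection of $Y$ to $\CC^a$. The projection $Y\to Z$ is surjective on tangent spaces outside some proper algebraic subset $Y'$. Let $\QQ$ consist of generators of the ideal of $Z$, together with the set that the induction provides for $Y'$. If $(z,y)\in Y'$, the induction applies. Otherwise $\dot z$, being tangent to $Z$, lifts to a tangent vector of $Y$.
\end{proof}

\section{Warm-up: cutting an arrangement into expanders}

\begin{defn}
A non-empty finite set $\curves$ of curves is a \emph{$B$-expander} if, for every $\UU\subset\curves$ with $|\UU|\leq|\curves|/2$, at least $B|\UU|$ points lie both on a curve of $\UU$ and on a curve of $\curves\setminus\UU$.
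\end{defn}

\begin{lemma}\label{cutLem}
For any $B>0$, a set $\curves$ of $n$ curves can be partitioned into $B$-expanders $\curves_i$ so that $|\pts_2(\curves)\setminus\bigcup_i\pts_2(\curves_i)|\leq Bn\log_2n$.
\end{lemma}

\begin{proof}
Start with one part. As long as some part is not a $B$-expander, split it into an offending subset $\UU$ and the rest. A two-rich point of that part remains two-rich for one of the two sides, unless it is among the fewer than $B|\UU|$ points that they share. Charge $B$ to each curve of $\UU$. Whenever a curve is charged, its part shrinks by at least half, so it is charged at most $\log_2n$ times.
\end{proof}

In degrees below $B/D$, the ideal of a $B$-expander behaves like a prime ideal.

\begin{lemma}\label{contagionLem}
Let $\curves$ be a $B$-expander, and let $f$ be a non-zero polynomial of degree less than $B/D$.
\begin{enumerate}[(a)]
\item If $f$ vanishes on at least half of the curves, then $f\in I$.
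\item If $f=f_1\cdots f_r\in I$, then some $f_i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\UU$ be the set of curves not contained in $Z(f)$. Every point shared by $\UU$ and $\curves\setminus\UU$ is a zero of $f$. B\'ezout's theorem gives $B|\UU|\leq D(\deg f)|\UU|$, so $\UU$ is empty. For (b), by induction we may take $r=2$. Each curve lies in $Z(f_1)$ or in $Z(f_2)$, so (a) applies to one of the factors.
\end{proof}

\section{Dimension bounds coming from orders of vanishing}

For a non-empty finite set $\curves$ of curves and a real number $s\geq1$, define
\[
\mu(s)=d-\max_x\ \dim\{\nabla P(x)\colon P\in I_s\},
\]
where $x$ ranges over all points of all the curves. This is a non-increasing function with values in $\{0,\dots,d\}$. It measures the dimension of the arrangement as seen by polynomials of degree $s$. Our main result about expanders concerns a scale at which this dimension is stable.

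\begin{prop}\label{dimensionProp}
Let $t\geq1$ and $k\geq2$ be integers, and let $\lambda$ be sufficiently large in terms of $d,D,k,t$. Let $\curves$ be a $B$-expander, and suppose that $s\geq1$ satisfies
\begin{equation}\label{stableScale}
\mu(s)=\mu(\lambda s)=m,\qquad B\geq\lambda s|\curves|^{1/(k-1)}.
\end{equation}
Then, after permuting the coordinates,
\begin{enumerate}[(i)]
\item $I_s$ contains no non-zero polynomial in $x_1,\dots,x_m$;
\item $\dim(\Poly_t/I_t)\leq\binom{kDt+m}{m}$.
\end{enumerate}
\end{prop}

We keep these hypotheses for the rest of the section. Implied constants depend only on $d,D,k,t$, and $\lambda$ is large compared to all of them. In particular, a degree that is $O(s)$ is less than both $\lambda s$ and $B/D$.

\subsection{A manifold through the curves}

Choose $P_{m+1},\dots,P_d\in I_s$ whose gradients are independent at some point of some curve. After permuting the coordinates, the minor $J=\det(\partial P_a/\partial x_b)_{a,b>m}$ is non-zero at that point. (If $m=d$, then $J=1$.) Put
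\[
X=\{P_{m+1}=\dots=P_d=0,\ J\neq0\},\qquad \Gamma=\Big(\bigcup_{\gamma\in\curves}\gamma\Big)\setminus Z(J).
\]
Then $X$ is a complex manifold with local coordinates $x_1,\dots,x_m$, and $\Gamma$ is a non-empty subset of $X$. Let $\partial_1,\dots,\partial_m$ be the partial derivatives \emph{on $X$} in these coordinates. For $x\in X$, let $\ord_xf$ be the order of vanishing of $f|_X$ at $x$. Thus $\ord_xf\geq j$ means that $\partial^\alpha f(x)=0$ for all $|\alpha|<j$.

Call a function on $X$ \emph{tame} if it has the form $P/J^a$, where $P$ is a polynomial of degree $O(s)$ and $a=O(1)$. By Cramer's rule, each $\partial_ix_l$ is tame. Hence tameness is preserved by a bounded number of sums, products and derivatives $\partial_i$. By B\'ezout's theorem, for each $\gamma\in\curves$ a tame function either vanishes identically on $\gamma\cap X$ or has $O(s)$ zeros there.

\begin{lemma}\label{tameLem}
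If a tame function $\psi$ vanishes on $\Gamma$, then so do $\partial_1\psi,\dots,\partial_m\psi$.
\end{lemma}

\begin{proof}
Write $\psi=P/J^a$. Then $JP\in I_{\lambda s}$. Since $\mu(\lambda s)=m$, at each point of $\Gamma$ the gradient of $JP$ lies in the span of the $d-m$ independent vectors $\nabla P_{m+1},\dots,\nabla P_d$. So $\ord_x(JP)\geq2$ for $x\in\Gamma$, and the same holds for $\psi=JP/J^{a+1}$.
\end{proof}

Proposition \ref{dimensionProp} will follow from the next lemma.

\begin{lemma}[Vanishing spreads from a point to a curve]\label{spreadLem}
There is a polynomial $g\notin I$ of degree $O(s)$, divisible by $J$, with the following property. Let $\gamma\in\curves$, let $x\in\gamma\setminus Z(g)$, let $f\in\Poly_t$, and let $1\leq j\leq(k-1)Dt+1$. If $\ord_xf\geq Dt+j$, then $\ord_yf\geq j$ for every $y\in\gamma\cap X$.
\end{lemma}

We call the points of $\Gamma\setminus Z(g)$ \emph{good}.

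\begin{proof}[Proof of Proposition \ref{dimensionProp} using Lemma \ref{spreadLem}]
On polynomials in $x_1,\dots,x_m$, the $\partial_i$ are the ordinary partial derivatives, and they do not raise the degree. If such a polynomial lies in $I_s$, then by Lemma \ref{tameLem} its derivatives of all orders vanish on $\Gamma$, so it is zero. This proves (i).

For (ii), fix a good point $x_0$. The requirement $\ord_{x_0}f>kDt$ consists of $\binom{kDt+m}{m}$ linear conditions on $f\in\Poly_t$. It suffices to show that they force $f\in I$.

Suppose that $f$ satisfies them and $f\notin I$. For $1\leq i\leq k$, let $\UU_i$ be the set of curves $\gamma\in\curves$ that contain a good point and have $\ord_yf>(k-i)Dt$ for all $y\in\gamma\cap X$. These sets increase with $i$. By Lemma \ref{spreadLem}, any curve of $\curves$ through $x_0$ belongs to $\UU_1$. Since $f$ vanishes on the curves of $\UU_k$, Lemma \ref{contagionLem}(a) gives $|\UU_k|<|\curves|/2$.

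Fix $i<k$. At least $B|\UU_i|$ points are shared by $\UU_i$ and $\curves\setminus\UU_i$. Each curve of $\UU_i$ meets $Z(g)$ in $O(s)$ points, so at least $B|\UU_i|/2$ of the shared points are good. At each of these, $f$ has order greater than $(k-i)Dt$. By Lemma \ref{spreadLem}, each of them therefore lies on a curve of $\UU_{i+1}\setminus\UU_i$.

On any curve of $\UU_{i+1}\setminus\UU_i$, some $\partial^\alpha f$ with $|\alpha|\leq(k-i)Dt$ is not identically zero. This function is tame, and it vanishes at all the good shared points. So the curve contains $O(s)$ of those points. Hence $B|\UU_i|/2\leq O(s)|\UU_{i+1}|$, and by \eqref{stableScale},
\[
|\UU_{i+1}|\geq\frac{B}{\lambda s}|\UU_i|\geq|\curves|^{1/(k-1)}|\UU_i|.
\]
As $|\UU_1|\geq1$, we get $|\UU_k|\geq|\curves|$, a contradiction.
\end{proof}

\subsection{Moving the base point}

To prove Lemma \ref{spreadLem}, we move $x$ to first order in each direction of $X$, and use Lemma \ref{liftLem} to move $f$ and a short arc of $\gamma$ along with it. The moved arc need not be algebraic.

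\begin{proof}[Proof of Lemma \ref{spreadLem}]
Put $R=kDt+1$ and $N=R^d\dim\Poly_t$.

\medskip
\noindent\emph{Step 1: the choice of $g$.}
Consider the following unknowns:
\begin{itemize}
\item the list $z$ of Taylor coefficients at $0$, up to order $N+R$, of a map $\phi(u)$ from $\CC^m$ to $\CC^d$;
\item a polynomial $f\in\Poly_t$;
\item an arc $w(\tau)$ in $\CC^m$ with $w(0)=0$, taken modulo $\tau^N$.
\end{itemize}
Write $F=f\circ\phi$. For each $1\leq j\leq(k-1)Dt$, the conditions
\begin{align}
(\partial^\alpha F)(0)&=0&&\text{for }|\alpha|\leq Dt+j,\label{atPoint}\\
(\partial^\alpha F)(w(\tau))&\equiv0\pmod{\tau^N}&&\text{for }|\alpha|=j-1,\label{onArc}
\end{align}
with derivatives taken in $u$, are polynomial equations in $(z,f,w)$. They define an algebraic set $Y_j$. Apply Lemma \ref{liftLem} to each $Y_j$, with $y=(f,w)$, and let $\QQ$ be the union of the resulting sets. Add to $\QQ$ all minors of the matrix of the linear map $f\mapsto((\partial^\alpha F)(0))_{|\alpha|<R}$; these are also polynomials in $z$. The finite set $\QQ$ depends only on $d,m,D,k,t$.

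For $x\in X$, let $\phi_x(u)$ be the local parametrization of $X$ at $x$ whose first $m$ coordinates are $x_1+u_1,\dots,x_m+u_m$. Its Taylor coefficients up to order $N+R$ form a list $z(x)$, whose entries are the tame functions $\partial^\alpha x_l/\alpha!$. So $Q(z(x))$ is a tame function of $x$ for each $Q\in\QQ$. Among these functions, take the ones that do not vanish identically on $\Gamma$, and let $g$ be $J$ times the product of their numerators. Then $\deg g=O(s)$, and $g\notin I$ by Lemma \ref{contagionLem}(b).

If $Q\in\QQ$ and $Q(z(x))=0$ at one good point, then $Q(z(\cdot))$ vanishes on all of $\Gamma$, and by Lemma \ref{tameLem} so do its first derivatives. This has two consequences.
\begin{enumerate}[(A)]
\item At a good point $x$, each of the vectors $\dot z=\partial_iz(x)$ satisfies the hypothesis of Lemma \ref{liftLem} at $z(x)$, for every $Y_j$.
\item The same minors vanish at all good points. So for each $r\leq R$, the space $\{f\in\Poly_t\colon\ord_xf\geq r\}$ is the kernel of a matrix of constant rank, and it varies continuously with the good point $x$.
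\end{enumerate}

\noindent\emph{Step 2: the choice of $x$.}
Fix a curve $\gamma\in\curves$ containing a good point. The conclusion of the lemma is a closed condition on $f$ that does not involve $x$. By (B), it is enough to prove the lemma for a set of good points $x$ that is dense in $\gamma$ in the Euclidean topology.

Let $W$ be the span of the restrictions to $\gamma\cap X$ of the functions $\partial^\alpha f$, for $f\in\Poly_t$ and $|\alpha|<R$. Then $\dim W\leq N$. A basis of $W$ consists of rational functions on the irreducible curve $\gamma$, so it stays linearly independent on each coordinate disc in the smooth part of $\gamma\cap X$. Its Wronskian on such a disc is therefore not identically zero. We may thus assume that $x$ is a smooth point of $\gamma$ at which the Wronskian is non-zero. Then
\begin{equation}\label{wronskian}
\text{an element of $W$ that vanishes to order at least $N$ at $x$ is zero.}
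\end{equation}

\noindent\emph{Step 3: induction on $j$.}
If $\ord_xf\geq Dt+1$, then $f$ vanishes on $\gamma$ by B\'ezout's theorem. This is the case $j=1$. Assume the case $j$, where $j\leq(k-1)Dt$, and let $\ord_xf\geq Dt+j+1$. Parametrize $\gamma$ near $x$ as $\phi_x(w(\tau))$, with $\tau$ a local coordinate, and put $F=f\circ\phi_x$. By the induction hypothesis, $f$ has order at least $j$ along $\gamma\cap X$. Hence $(z(x),f,w)\in Y_j$.

Fix $i\leq m$. By (A), the vector $\dot z=\partial_iz(x)$ extends to a solution $(\dot z,\dot f,\dot w)$ of the linearizations of \eqref{atPoint} and \eqref{onArc}. Here $\dot f\in\Poly_t$, and $\dot w=(\dot w_{i1},\dots,\dot w_{im})$ vanishes at $\tau=0$. Since $\dot z$ lists the Taylor coefficients of $\partial\phi_x/\partial u_i$, the resulting variation of $F$ is, up to order $N+R$,
\[
\dot F=\dot f\circ\phi_x+\partial_iF.
\]
The linearization of \eqref{atPoint} says that $\dot F$ vanishes to order at least $Dt+j+1$ at $0$. As $\partial_iF$ vanishes to order at least $Dt+j$, we get $\ord_x\dot f\geq Dt+j$. So the induction hypothesis applies to $\dot f$ as well, and $\dot f$ has order at least $j$ along $\gamma\cap X$.

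Now let $|\alpha|=j-1$, and put $v_l(\tau)=(\partial_l\partial^\alpha F)(w(\tau))$. The linearization of \eqref{onArc} is
\[
(\partial^\alpha\dot F)(w(\tau))+\sum_{l=1}^m\dot w_{il}(\tau)v_l(\tau)\equiv0\pmod{\tau^N}.
\]
We have just seen that $\dot f$ contributes nothing to the first term, which therefore reduces to $v_i$. Doing this for each $i$ gives
\[
v_i+\sum_{l=1}^m\dot w_{il}v_l\equiv0\pmod{\tau^N},\qquad i=1,\dots,m.
\]
The matrix of this system is the identity at $\tau=0$, so it is invertible modulo $\tau^N$. Thus every $v_i\equiv0\pmod{\tau^N}$. By \eqref{wronskian}, each $\partial_i\partial^\alpha f$ vanishes on $\gamma\cap X$. So $f$ has order at least $j+1$ along $\gamma\cap X$, as required.
\end{proof}

\section{Proof of Theorem \ref{partitionThm}}

\subsection{The parameters and the partition}

We first take $\FF=\CC$. Constants may now depend on $d,D,\eps$. If $n$ is bounded, we partition $\curves$ into single curves. If $n\geq A^{d-1}$, we use one part, with $V_1=\FF^d$. So we may assume that $n$ is large and $A>n^{1/(d-1)}$.

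Fix an integer $K\geq d$ with $(d+4)/(K-1)\leq\eps$, and put
\[
\lambda=n^{1/(K-1)},\qquad B=A\lambda^{d+3}.
\]
Partition $\curves$ into $B$-expanders by Lemma \ref{cutLem}. Since $\log_2n=O(\lambda)$, the estimate \eqref{lostPoints} holds. Fix one part $\curves'$; from now on $I$ and $\mu$ refer to $\curves'$. We must find a variety for it that satisfies \eqref{degreeAndSize}.

For each integer $e\geq1$, choose an integer $t=t(e)\geq de$ so large that, for $k\in\{d,K\}$ and all $0\leq m'\leq m\leq d$,
\begin{equation}\label{choiceOfT}
\frac{e(t-e)^m}{m!}\leq\binom{kDt+m'}{m'}\quad\Longrightarrow\quad m'=m\ \text{ and }\ e\leq(kD)^m.
\end{equation}
This is possible by comparing the leading terms of the two sides as polynomials in $t$.

\subsection{Finding the variety}

We claim that the curves of $\curves'$ lie in an irreducible variety $V$, of degree $e=O(1)$, such that
\begin{equation}\label{sameIdeal}
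\text{every polynomial in $I_{t(e)}$ vanishes on $V$.}
\end{equation}
Start with $V=\CC^d$. Suppose that the current $V$ has degree $e$ and that some $f\in I_{t(e)}$ does not vanish on it. The components of $V\cap Z(f)$ have total degree at most $e\,t(e)$, and one of them contains all the curves of $\curves'$. Indeed, otherwise Lemma \ref{projectionLem}(a) would give, for each component, a polynomial outside $I$ that vanishes on it and has at most its degree. The product of these would lie in $I$ and have degree at most $e\,t(e)$, contrary to Lemma \ref{contagionLem}(b).

Replace $V$ by that component and repeat. The dimension drops each time, so there are at most $d$ steps. All the degrees that occur are therefore $O(1)$, and in particular less than $B/D$, as Lemma \ref{contagionLem} requires. This proves the claim.

\subsection{Bounding the degree and counting the curves}

Let $m=\dim V$ and $t=t(e)=O(1)$. Let $(\sigma,k)$ be either $(1,d)$ or $(A,K)$. The sequence $\mu(\sigma\lambda),\mu(\sigma\lambda^2),\dots,\mu(\sigma\lambda^{d+2})$ is non-increasing and takes at most $d+1$ values. So there is an $s$ with
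\[
\sigma\lambda\leq s\leq\sigma\lambda^{d+1},\qquad\mu(s)=\mu(\lambda s).
\]
In both cases $B/(\lambda s)\geq A\lambda/\sigma\geq n^{1/(k-1)}$. Since $n$ is large, Proposition \ref{dimensionProp} applies to $\curves'$.

We have $s\geq\lambda\geq e$. By Lemma \ref{projectionLem}(b), any $m+1$ of the coordinates satisfy a non-zero relation in $I_s$, so Proposition \ref{dimensionProp}(i) gives $\mu(s)\leq m$. By \eqref{sameIdeal}, $\Poly_t/I_t$ is the restriction of $\Poly_t$ to $V$. Lemma \ref{projectionLem}(c) and Proposition \ref{dimensionProp}(ii) now give
\[
\frac{e(t-e)^m}{m!}\leq\dim(\Poly_t/I_t)\leq\binom{kDt+\mu(s)}{\mu(s)}.
\]
By \eqref{choiceOfT}, $\mu(s)=m$ and $e\leq(kD)^m$.

The choice $(\sigma,k)=(1,d)$ yields $\deg V\leq(dD)^m$.

The choice $(\sigma,k)=(A,K)$ yields $s\geq A\lambda$ for which $I_s$ contains no non-zero polynomial in $x_1,\dots,x_m$. The polynomials of degree at most $s$ in these variables form a space of dimension at least $s^m/m!$. By B\'ezout's theorem, vanishing on one curve imposes at most $Ds+1\leq2Ds$ linear conditions on them. Therefore
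\[
|\curves'|\geq\frac{s^{m-1}}{2D\,m!}\geq\frac{(A\lambda)^{m-1}}{2D\,d!}.
\]
If $m\geq2$, this is at least $A^{m-1}$, because $\lambda$ is large. If $m=1$, the bound $|\curves'|\geq A^{m-1}$ is trivial. This proves Theorem \ref{partitionThm} over $\CC$.

\subsection{Returning to real curves}\label{realSec}

As in \cite{GZ4}, the degree of a real variety is the degree of its Zariski closure in $\CC^d$. We recall two standard facts; see \cite{Wh}. A real variety has the same dimension as its closure, and is irreducible exactly when its closure is. Also, if an irreducible complex variety is cut out by real polynomials and has a smooth real point, then it is the closure of its set of real points.

Given real curves, run the argument above on their closures. A real curve is the set of real points of its closure, so \eqref{lostPoints} passes to the real curves. It remains to check that each variety $V$ is the closure of $V\cap\RR^d$. This is clear for single curves and for $\CC^d$, so let $V$ satisfy \eqref{sameIdeal}.

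Since $t\geq e$, the variety $V$ is the zero set of $I_t$. This space is closed under complex conjugation, so $V$ is cut out by real polynomials. Since $t\geq de$, the polynomial of Lemma \ref{projectionLem}(d) is not in $I$, by \eqref{sameIdeal}. It is therefore non-zero at some real point of one of the curves, and this is a smooth real point of $V$. The proof of Theorem \ref{partitionThm} is complete. \qed

\section{Higher dimensions, and limits of the method}

Guth and Zahl proposed a version of their structure theorem for curves in $\CC^d$ \cite[Conjecture 6.2]{GZ4}. Theorem \ref{partitionThm} gives it for all sufficiently large $n$. For $d\geq3$, take $A=n^{1/(d-1)+(d-2)\eps}$. No $V_i$ has dimension $d$. For $2\leq j\leq d-1$, a part whose variety has dimension $j$ contains at least $n^{(j-1)/(d-1)+(d-j)\eps}$ curves, so there are at most $n^{(d-j)/(d-1)-(d-j)\eps}$ such parts. The number of remaining two-rich points is $O_{d,D,\eps}(n^{d/(d-1)+(d-1)\eps})$, which is eventually below $n^{d/(d-1)+d\eps}$.

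The factor $n^\eps$ comes from the logarithm in Lemma \ref{cutLem} and from the gap between $s$ and $B$, which keeps the number of spreading steps bounded. Because of it, the case $d=3$ falls short of the sharp bounds in \cite{GK,GZ3}. Characteristic zero is used in generic smoothness, in the Wronskian criterion, and in Proposition \ref{dimensionProp}(i), so the argument as it stands does not apply over finite fields.

\begin{thebibliography}{99}

\bibitem{C}
F.~Campana.
\newblock Une version g\'eom\'etrique g\'en\'eralis\'ee du th\'eor\`eme du produit de Nadel.
\newblock {\em Bull. Soc. Math. France}, 119:479--493, 1991.

\bibitem{EKL}
L.~Ein, O.~K\"uchle, and R.~Lazarsfeld.
\newblock Local positivity of ample line bundles.
\newblock {\em J. Differential Geom.}, 42:193--219, 1995.

\bibitem{GK}
L.~Guth and N.~Katz.
\newblock On the Erd\H{o}s distinct distances problem in the plane.
\newblock {\em Ann. of Math.}, 181:155--190, 2015.

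\bibitem{GZ4}
L.~Guth and J.~Zahl.
\newblock Curves in $\RR^4$ and two-rich points.
\newblock {\em Discrete Comput. Geom.}, 58:232--253, 2017. arXiv:1512.05648.

\bibitem{GZ3}
L.~Guth and J.~Zahl.
\newblock Algebraic curves, rich points, and doubly-ruled surfaces.
\newblock {\em Amer. J. Math.}, 140:1187--1229, 2018. arXiv:1503.02173.

\bibitem{Harris}
J.~Harris.
\newblock {\em Algebraic geometry: A first course}.
\newblock Springer-Verlag, New York, 1995.

\bibitem{Hart}
R.~Hartshorne.
\newblock {\em Algebraic geometry}.
\newblock Springer-Verlag, New York, 1977.

\bibitem{KVV}
R.~Kannan, S.~Vempala, and A.~Vetta.
\newblock On clusterings: good, bad and spectral.
\newblock {\em J. ACM}, 51:497--515, 2004.

\bibitem{KSS}
H.~Kaplan, M.~Sharir, and E.~Shustin.
\newblock On lines and joints.
\newblock {\em Discrete Comput. Geom.}, 44:838--843, 2010.

\bibitem{KMM}
J.~Koll\'ar, Y.~Miyaoka, and S.~Mori.
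\newblock Rational connectedness and boundedness of Fano manifolds.
\newblock {\em J. Differential Geom.}, 36:765--779, 1992.

\bibitem{N}
A.~Nadel.
\newblock The boundedness of degree of Fano varieties with Picard number one.
\newblock {\em J. Amer. Math. Soc.}, 4:681--692, 1991.

\bibitem{PSTX}
T.~Pham, C.-Y.~Shen, D.~T.~Tran, and B.~Xue.
\newblock Quadratic distances in even dimensions over prime fields.
\newblock arXiv:2610.01795, 2026.

\bibitem{Q}
R.~Quilodr\'an.
\newblock The joints problem in $\RR^n$.
\newblock {\em SIAM J. Discrete Math.}, 23:2211--2213, 2010.

\bibitem{TYZ}
J.~Tidor, H.-H.~H.~Yu, and D.~Zakharov.
\newblock The Erd\H{o}s distinct distances problem in $\RR^3$.
\newblock arXiv:2608.14454, 2026.

\bibitem{W}
M.~Walsh.
\newblock Concentration estimates for algebraic intersections.
\newblock {\em Amer. J. Math.}, 145, 2023. arXiv:1906.05843.

\bibitem{Wh}
H.~Whitney.
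\newblock Elementary structure of real algebraic varieties.
\newblock {\em Ann. of Math.}, 66:545--556, 1957.

\end{thebibliography}

\end{document}
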